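\documentclass[12pt]{report}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{lemma}{Lemma}[chapter]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{corollary}[lemma]{Corollary}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{remark}[lemma]{Remark}

\newcommand{\A}{\mathbb{A}}
\newcommand{\Gm}{\mathbb{G}_m}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\KH}{\mathit{KH}}
\newcommand{\fin}{\mathrm{fin}}
\newcommand{\Nis}{\mathrm{Nis}}
\newcommand{\cdh}{\mathrm{cdh}}
\DeclareMathOperator{\Spec}{Spec}
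\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator*{\colim}{colim}

\title{The Grayson and Friedlander--Suslin Spectral Sequences over a Noetherian Base}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove that the Grayson and Friedlander--Suslin towers, together with their transition maps, are motivically equivalent over every separated noetherian scheme of finite dimension. We use the Nisnevich topology if the scheme is regular and the cdh topology in general. The two resulting spectral sequences are therefore isomorphic, with integer coefficients, for ramified regular schemes of mixed characteristic and for singular schemes. The comparison remains true when $K$-theory is replaced by any homotopy invariant Nisnevich sheaf of spectra. Over a perfect field it holds on stalks for every motivic spectrum. We show that the Nisnevich stalkwise statement is false on a normal complex surface.
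\end{abstract}

\chapter*{Preface}

Let $X$ be a smooth variety over a field. Grayson \cite{Gr95} filtered the $K$-theory of $X$ using vector bundles with commuting automorphisms. Friedlander and Suslin \cite{FS02} filtered it using complexes on $X\times\A^q$ with quasifinite support. The two towers
$$\cW^0\leftarrow\cW^1\leftarrow\cW^2\leftarrow\cdots\qquad\text{and}\qquad \cK^0\leftarrow\cK^1\leftarrow\cK^2\leftarrow\cdots$$
give spectral sequences converging to $K_*(X)$, and Suslin \cite{Su03} showed that these have the same $E_2$-term.

Podkopaev \cite{Po13} compared the towers stalk by stalk, over a field with resolution of singularities. Garkusha and Panin \cite{GP18} observed that his argument identifies the terms of the towers but does not treat the maps between them. They proved that over a perfect field Grayson's tower is the slice tower. Together with Levine's theorem \cite{Le08}, this gives the isomorphism of the two spectral sequences for smooth varieties.

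Both towers make sense for any scheme. The comparisons above, however, rest on Voevodsky's theorem that sheafification preserves homotopy invariance of presheaves with transfers, and this fails over a base of positive dimension \cite{DKO}. The slice filtration is now understood on all schemes \cite{BEM25}, but we know no comparison of it with Grayson's tower in that generality.

Here we compare the two towers directly, over any base. We globalize a presheaf of spectra $F$ by its motivic localization
$$LF(X)=\bigl|\,R\Gamma_\tau(X\times\Delta^\bullet,F)\,\bigr|,\qquad \mathbb H^i(X,F)=\pi_{-i}LF(X),$$
where $\tau$ is the Nisnevich or the cdh topology; compare \cite[Theorem 1.1(9)]{BEM25}. On regular schemes over a field the Nisnevich version gives the usual hypercohomology of both towers (Corollary \ref{field}). We write $\Z^{Gr}(q)$ for Grayson's complexes and $\KH$ for homotopy $K$-theory, which is $K$-theory on regular schemes.

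\begin{thmA}
Let $X$ be a separated noetherian scheme of finite dimension $d$. Suppose either that $\tau=\cdh$, or that $X$ is regular and $\tau=\Nis$. There is an equivalence of towers
$$L\cW^\bullet(X)\simeq L\cK^\bullet(X),$$
natural in $X$, which is the identity of $\KH(X)$ on the zeroth terms. The $q$-th terms are $(q-d)$-connective. Consequently Grayson's spectral sequence
$$E_2^{pq}=\mathbb H^{p-q}(X,\Z^{Gr}(-q))\Rightarrow \KH_{-p-q}(X)$$
is isomorphic to the Friedlander--Suslin spectral sequence, and both converge strongly.
\end{thmA}

No prime is inverted, and resolution of singularities is not used. Much of the proof is independent of $K$-theory. In Section \ref{filtrations} we attach towers $\cW^\bullet E$ and $\cK^\bullet E$ to any cohomology theory $E$. For $E=\KH$ on regular affine schemes they are the towers above.

\begin{thmB}
Let $S$ be a separated noetherian scheme of finite dimension, and let $E$ be an $\A^1$-invariant Nisnevich sheaf of spectra on smooth $S$-schemes.
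\begin{enumerate}
\item There is a natural morphism of towers $\cW^\bullet E\to\cK^\bullet E$ which is a motivic equivalence in each degree.
\item If $S$ is the spectrum of a perfect field and $E$ is represented by an object of $SH(S)$, this morphism is an equivalence on Nisnevich stalks.
\item The map $\cW^2E\to\cK^2E$ is not an equivalence on Nisnevich stalks when $E=\KH$ and $S$ is the cone over the complex Fermat quartic curve. It also fails to be one for an object of $SH(\A^2_\CC)$.
\end{enumerate}
\end{thmB}

By (3), the stalkwise statement of \cite{Po13} extends neither to singular schemes nor to arbitrary coefficients over a regular base. Two questions are not settled here. We do not know whether the comparison holds on stalks for the $K$-theory of all regular schemes of mixed characteristic. We also do not identify the common tower of Theorem A with the slice filtration of \cite{BEM25}.

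Chapter 1 collects what we need about presheaves of spectra, commuting endomorphisms and supports, and defines the filtrations. Chapter 2 contains the proofs. Step 1 identifies Grayson's transition map with restriction to a hyperplane, which is what allows us to compare the towers as a whole. Steps 2--4 prove Theorem A and Theorem B(1), and Steps 5 and 6 prove the rest of Theorem B.

Several ingredients are borrowed. The cube $(\A^1/\Gm)^{\wedge q}$, the decomposition of supports in Step 3 and the scaling homotopy in Step 4 all appear in \cite{Po13}. The last two are also used for cycles in \cite[Lecture 16]{MVW}. The resolution argument of Step 2 follows Walker \cite{Wa96}, and the dimension count in Lemma \ref{conn} is standard, cf.\ \cite{Dr19}.

\tableofcontents

\chapter{Preliminaries}

\section{Homotopy theory of presheaves of spectra}

Schemes are separated, noetherian and of finite Krull dimension, apart from the valuation rings that occur as points and the schemes over them. We fix a scheme $S$. The site $(\cC,\tau)$ is either the category of smooth $S$-schemes of finite type with the Nisnevich topology, or the category of all $S$-schemes of finite type with the cdh topology. Presheaves take values in the $\infty$-category of spectra, and $L_\tau$ denotes sheafification. A morphism of towers is specified by a map in each degree and a homotopy in each square.

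We use the following facts \cite{Vo10,GK15}.
\begin{itemize}
\item A presheaf is a sheaf if and only if it sends $\emptyset$ to $0$ and distinguished squares to cartesian squares.
\item $L_\tau$ inverts exactly the maps that are equivalences on stalks. Stalks are taken at henselian local rings of objects of $\cC$ if $\tau=\Nis$, and at henselian valuation rings over $S$ if $\tau=\cdh$. In both cases an equivalence on Nisnevich stalks is inverted by $L_\tau$.
\item The $\tau$-cohomological dimension of a scheme $T$ is at most $\dim T$.
\end{itemize}

Put $C_*F(T)=|F(T\times\Delta^\bullet)|$. The map $F\to C_*F$ is the universal map to an $\A^1$-invariant presheaf. By the first fact, colimits of sheaves are sheaves, so $C_*$ preserves sheaves. Hence $L=C_*L_\tau$ is the reflection onto $\A^1$-invariant sheaves.

\begin{definition}
A map of presheaves is a \emph{motivic equivalence} if $L$ inverts it.
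\end{definition}

Stalkwise equivalences and the maps $F\to C_*F$ are motivic equivalences. In particular, if $f$ is a stalkwise equivalence then $C_*f$ is a motivic equivalence.

\begin{lemma}\label{htpy}
Suppose that $H\colon F\to F(-\times\A^1)$ is a map of presheaves with $i_1^*H\simeq\mathrm{id}$ and $i_0^*H\simeq0$. Then $C_*F\simeq0$.
\end{lemma}

\begin{proof}
Since $C_*F$ is $\A^1$-invariant, $i_0^*$ and $i_1^*$ become homotopic after applying $C_*$. So the identity of $C_*F$ is null.
\end{proof}

\begin{lemma}\label{conn}
If $F$ takes $n$-connective values, then $LF(T)$ is $(n-\dim T)$-connective.
\end{lemma}

\begin{proof}
By the descent spectral sequence, $L_\tau F(T\times\Delta^m)$ is $(n-\dim T-m)$-connective. The $m$-th quotient of the skeleton filtration of $LF(T)$ is the $m$-fold suspension of a direct summand of this spectrum.
\end{proof}

\section{Cubes of categories of commuting endomorphisms}

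A \emph{box} is a subscheme $Y=Y_1\times\dots\times Y_q$ of $\A^q$ in which each $Y_i$ is one of $\{1\}\subset\Gm\subset\A^1$. Let $F$ be a functor from boxes, ordered by inclusion, to presheaves. We write $F(\Gm^{\wedge q})$ and $F((\A^1/\Gm)^{\wedge q})$ for its total cofibers on the cubes $(\{1\}\to\Gm)^q$ and $(\Gm\to\A^1)^q$. In one variable there is a cofiber sequence
\begin{equation}\label{triple}
F(\A^1)/F(\{1\})\longrightarrow F(\A^1)/F(\Gm)\xrightarrow{\ \partial\ }\Sigma\bigl(F(\Gm)/F(\{1\})\bigr).
\end{equation}
Applying $\partial$ in the variables $1,\dots,q$ in turn gives a map
$$\partial^q\colon F((\A^1/\Gm)^{\wedge q})\longrightarrow\Sigma^qF(\Gm^{\wedge q}).$$
By \eqref{triple}, $C_*\partial^q$ is an equivalence provided that for all boxes $Y'$ and $Y''$
\begin{equation}\label{contract}
C_*\bigl(F(Y'\times\A^1\times Y'')/F(Y'\times\{1\}\times Y'')\bigr)\simeq0.
\end{equation}

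\begin{definition}
For a scheme $T$ and a box $Y$, let $\cP(T,Y)$ be the exact category of vector bundles on $T$ with commuting endomorphisms $\theta_1,\dots,\theta_q$, where $\theta_i=1$ if $Y_i=\{1\}$ and $\theta_i$ is invertible if $Y_i=\Gm$. Let $P(T,Y)$ be its $K$-theory spectrum.
\end{definition}

Unless we say otherwise, $K$ denotes connective $K$-theory.

\begin{proposition}\label{Pinv}
The functor $Y\mapsto P(-,Y)$ satisfies \eqref{contract}.
\end{proposition}

\begin{proof}
Let $\theta_i$ be the endomorphism belonging to the distinguished factor. Pull back to $T\times\A^1$, with coordinate $s$, and replace $\theta_i$ by $1-s+s\theta_i$. This exact functor is natural in $T$ and preserves the condition $\theta_i=1$. It is the identity at $s=1$, and at $s=0$ it lands in the subcategory where $\theta_i=1$. Now apply Lemma \ref{htpy} to the cofiber.
\end{proof}

\section{Cohomology with supports}

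Let $E$ be an $\A^1$-invariant Nisnevich sheaf on $\cC$. For a closed subset $Z$ of $U\in\cC$, let $E_Z(U)$ be the fiber of $E(U)\to E(U\setminus Z)$. It does not change when $U$ is replaced by an open neighborhood of $Z$.

\begin{definition}
A \emph{family of supports} $\cZ$ on a smooth $\Z$-scheme $V$ assigns to each $T$ a set $\cZ(T)$ of closed subsets of $T\times V$. These sets are required to contain $\emptyset$ and to be stable under finite unions, closed subsets and base change. We put
$$E_\cZ(T)=\colim_{Z\in\cZ(T)}E_Z(T\times V).$$
For $\cZ'\subset\cZ$, the cofiber of $E_{\cZ'}\to E_\cZ$ is denoted by $E_{\cZ/\cZ'}$.
\end{definition}

\begin{lemma}\label{scale}
Let $h\colon\A^1\times V\to V$ be a morphism with $h(1,-)=\mathrm{id}$. Suppose that the preimage of every $Z\in\cZ(T)$ belongs to $\cZ(T\times\A^1)$ and is empty over $0\in\A^1$. Then $C_*E_\cZ\simeq0$.
\end{lemma}

\begin{proof}
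Apply Lemma \ref{htpy} to the pullback along $h$. At $0$ it factors through cohomology with empty support.
\end{proof}

Let $x_1,\dots,x_q$ be the coordinates on $\A^q$. We use the following families on $\A^q$:
\begin{itemize}
\item $\cQ_q$ consists of the closed subsets quasifinite over $T$, and $\cQ_q^0\subset\cQ_q$ of those disjoint from the zero section;
\item $\cF_q$ consists of the closed subsets finite over $T$, and $\cF_{q,i}\subset\cF_q$ of those disjoint from $\{x_i=0\}$;
\item $\cF_q^0$ consists of the unions $Z_1\cup\dots\cup Z_q$ with $Z_i\in\cF_{q,i}$.
\end{itemize}
Note that $\cF_q^0\subset\cQ_q^0$ and $\cF_0^0=\cQ_0^0=\{\emptyset\}$. Intersection with the hyperplane $\A^{q-1}=\{x_q=0\}$ carries each of $\cQ_q$, $\cQ_q^0$, $\cF_q$, $\cF_q^0$ into the corresponding family with index $q-1$.

For a box $Y\subset\A^q$, let $E^\fin(-,Y)$ be $E_\cZ$ for the family of those members of $\cF_q$ that lie in $T\times Y$.

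\begin{lemma}\label{cube}
There is a natural equivalence $E^\fin(-,(\A^1/\Gm)^{\wedge q})\simeq E_{\cF_q/\cF_q^0}$.
\end{lemma}

\begin{proof}
By Zariski descent, $E_{Z\cup Z'}$ is the pushout of $E_Z$ and $E_{Z'}$ over $E_{Z\cap Z'}$. Passing to filtered colimits gives the same statement for the join and the intersection of two families. Families form a distributive lattice. So induction on the number of families shows that $E_{\cF_q^0}$ is the colimit of the presheaves $E_{\bigcap_{i\in I}\cF_{q,i}}$ over the nonempty subsets $I\subset\{1,\dots,q\}$. These are the vertices of the cube other than the terminal one, which is $E_{\cF_q}$.
\end{proof}

\begin{proposition}\label{Einv}
The functor $Y\mapsto E^\fin(-,Y)$ satisfies \eqref{contract}.
\end{proposition}

\begin{proof}
By symmetry we may consider $Y\times\{1\}\subset Y\times\A^1$, with last coordinate $x$. A subset $Z\subset T\times Y\times\A^1$ that is finite over $T$ is closed in $T\times\A^{q-1}\times\mathbb P^1$, so we may compute $E_Z$ there. Let $y=1/(x-1)$ be the coordinate on $\mathbb P^1\setminus\{1\}$. Restriction to this affine line identifies the cofiber in \eqref{contract} with $E_\cZ$, where $\cZ$ is the family of the sets $Z\setminus\{x=1\}$ on $\A^{q-1}\times\A^1_y$.

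A closed subset belongs to $\cZ(T)$ if and only if it is disjoint from $\{y=0\}$ and lies in $Z'\times\A^1_y$ for some $Z'\subset T\times Y$ finite over $T$. Indeed, the closure of such a subset in $Z'\times\mathbb P^1$ misses $x=\infty$. It is therefore proper and affine over $T$, hence finite. The converse is clear. With this description, Lemma \ref{scale} applies to the homotopy $y\mapsto sy$.
\end{proof}

\section{Filtrations}\label{filtrations}

\subsection{Grayson's filtration}

For an exact category $\cM$ consider the functors $\cM\to\Aut\cM\to\End\cM$, the first of which is $M\mapsto(M,1)$. The forgetful functor $u\colon\Aut\cM\to\cM$ has a tautological automorphism $\theta$. It defines a loop at $K(u)$ in the space of maps $K(\Aut\cM)\to K(\cM)$, and this loop is constant on $K(\cM)$. Subtracting $K(u)$, we obtain a natural map
$$\alpha\colon\Sigma\bigl(K(\Aut\cM)/K(\cM)\bigr)\longrightarrow K(\cM).$$
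This is Grayson's map, which is written in \cite[\S9]{Gr95} in terms of the $S^{-1}S$-construction. Its sign will not matter. Grayson's tower is
$$\cW^q=\Sigma^qC_*P(-,\Gm^{\wedge q}),$$
and $\cW^q\to\cW^{q-1}$ is $\alpha$ in the last variable.

Grayson proved that on affine schemes the cofiber of $\cW^{q+1}\to\cW^q$ is $\Z^{Gr}(q)[2q]$, where $\Z^{Gr}(q)=C_*K_0^\oplus(-,\Gm^{\wedge q})[-q]$ is formed from the direct sum Grothendieck groups of the categories $\cP(T,Y)$ \cite[\S\S9--10]{Gr95}. We use this only to name the $E_2$-term.

\subsection{The Friedlander--Suslin filtration}

Let $K_{\cQ_q}(T)$ be the $K$-theory of perfect complexes on $T\times\A^q$ whose support is quasifinite over $T$. The Friedlander--Suslin tower is $\cK^q=C_*K_{\cQ_q}$. The map $\cK^q\to\cK^{q-1}$ is restriction to $\{x_q=0\}$.

\subsection{General coefficients}

Restriction to $\{x_q=0\}$ makes each of
$$\cK^qE=C_*E_{\cQ_q},\qquad \overline{\cK}{}^qE=C_*E_{\cQ_q/\cQ_q^0},\qquad \cV^qE=C_*E_{\cF_q/\cF_q^0}$$
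into a tower with zeroth term $E$. The inclusions of families give morphisms of towers
\begin{equation}\label{zigzag}
\cV^\bullet E\longrightarrow\overline{\cK}{}^\bullet E\longleftarrow\cK^\bullet E.
\end{equation}
Finally, put $\cW^qE=\Sigma^qC_*E^\fin(-,\Gm^{\wedge q})$. By Lemma \ref{cube} and Proposition \ref{Einv}, the map $C_*\partial^q\colon\cV^qE\to\cW^qE$ is an equivalence, and we use it to define the transition maps of $\cW^\bullet E$. Steps 1 and 2 below show that for $E=\KH$ this tower is equivalent to Grayson's on regular affine schemes.

\chapter{Comparison of the filtrations}

\section*{Step 1}

For an exact category $\cM=\cP(T,Y)$, let $D^b\cM$ be its bounded derived $\infty$-category. Then $K(\cM)\simeq K(D^b\cM)$ by \cite[1.11.7]{TT90}. The functor
$$c\colon\End\cM\to D^b\cM,\qquad (M,\theta)\mapsto\operatorname{cone}(\theta),$$
vanishes on $\Aut\cM$. It therefore induces a natural map
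$$e\colon K(\End\cM)/K(\Aut\cM)\longrightarrow K(\cM).$$
Put $\cV^q=C_*P(-,(\A^1/\Gm)^{\wedge q})$, and let $\cV^q\to\cV^{q-1}$ be $e$ in the last variable.

\begin{proposition}\label{step1}
There is a sectionwise equivalence of towers $\cV^\bullet\to\cW^\bullet$ which is the identity in degree $0$ and is $\pm C_*\partial^q$ in degree $q$.
\end{proposition}

\begin{proof}
Write $A_0\to A_1\to A_2$ for the $K$-theory spectra of $\cM\to\Aut\cM\to\End\cM$. We first show that $e\simeq\pm\alpha\partial$, naturally in $\cM$.

Let $S_2$ be the category of cofiber sequences $M'\to M\to M''$ in $D^b\cM$. By the additivity theorem \cite{Wa85}, the functors
$$N\mapsto(N=N\to0)\qquad\text{and}\qquad N\mapsto(0\to N=N)$$
induce an equivalence $A_0\oplus A_0\to K(S_2)$. So there is a canonical homotopy $[M'']\simeq[M]-[M']$ of maps $K(S_2)\to A_0$, determined by being the evident one on the two summands. Pull it back along the functor
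$$(M,\theta)\longmapsto\bigl(M\xrightarrow{\ \theta\ }M\to\operatorname{cone}(\theta)\bigr).$$
The first two terms are the same functor of $(M,\theta)$, so we obtain a nullhomotopy $h$ of $K(c)\colon A_2\to A_0$.

On $\Aut\cM$ the functor $c$ is zero, so the restriction of $h$ to $A_1$ is a loop at the zero map. On $\Aut\cM$ the functor $(M,\theta)\mapsto(M=M\to0)$ is isomorphic to the one displayed above, by the identity on the first term and $\theta$ on the second. Hence, up to orientation, this loop is the one that defines $\alpha$. On $\cM$ the isomorphism is the identity, and the loop is constant.

Thus $h$ is a nullhomotopy of the composite $A_2/A_0\to A_2/A_1\xrightarrow{e}A_0$. By \eqref{triple} it factors $e$ through $\partial$. The resulting map $\Sigma(A_1/A_0)\to A_0$ is the difference of the two nullhomotopies on $A_1/A_0$, which is the loop just computed. This proves the claim.

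The map $e$ is natural in $\cM$, so $e$ in the last variable commutes with $\partial$ in each of the first $q-1$ variables. Therefore
$$\partial^{q-1}\circ e\simeq e\circ\partial^{q-1}\simeq\pm\,\alpha\circ\partial^q.$$
Choosing the signs inductively, we obtain a morphism of towers. Its terms are equivalences by Proposition \ref{Pinv}.
\end{proof}

\section*{Step 2}

An object $M$ of $\cP(T,Y)$ is a module on $T\times\A^q$, with $x_i$ acting by $\theta_i$. The Koszul complex of the operators $x_i-\theta_i$ shows that it is perfect. Its support is finite over $T$ and lies in $T\times Y$. This gives natural maps $P(T,Y)\to\KH^\fin(T,Y)$.

The derived restriction of $M$ to $\{x_q=0\}$ is naturally the cone of $\theta_q$. When $Y_q=\Gm$ both functors are zero, and a zero functor is unique up to a contractible choice. So the identification passes to total cofibers, and we obtain a morphism of towers $\cV^\bullet\to\cV^\bullet\KH$. There is also an evident morphism $\cK^\bullet\to\cK^\bullet\KH$.

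\begin{proposition}\label{step2}
Let $T=\Spec A$, where $A$ is a regular noetherian ring or a valuation ring. Let $Y$ be a box with no factor $\{1\}$. Then the maps
$$P(T,Y)\to\KH^\fin(T,Y)\qquad\text{and}\qquad K_{\cQ_q}(T)\to\KH_{\cQ_q}(T)$$
are equivalences. Hence $\cV^q\to\cV^q\KH$ and $\cK^q\to\cK^q\KH$ are equivalences on regular affine schemes, and they are motivic equivalences in both situations of Theorem A.
\end{proposition}

\begin{proof}
Over a valuation ring we consider only supports with quasicompact complement. With this convention all four functors commute with filtered colimits of rings, so their values at a henselian valuation ring are their cdh stalks.

Smooth $A$-algebras are coherent, and their finitely presented modules have finite projective dimension. Their nonconnective $K$-theory is homotopy invariant. For valuation rings see \cite[Theorem 3.3]{KM21} and \cite{AMM22}.

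Let $U$ be a quasicompact open subscheme of $\A^q_A$. By the resolution theorem \cite{Qu73}, $K(U)$ is the $K$-theory of coherent sheaves on $U$. The same holds for $U\times\A^m\times\Gm^n$. Coherent sheaves extend from $U\times\Gm^{n}$ to $U\times\A^1\times\Gm^{n-1}$, so the negative $K$-groups of $U$ vanish. By Zariski descent it follows that $K(U)\simeq\KH(U)$.

Let $Z=\A^q_A\setminus U$. Quillen's localization theorem now identifies $\KH_Z(\A^q_A)$ with the $K$-theory of coherent sheaves supported on $Z$. In particular it is connective. By \cite[5.1]{TT90} it is then also the $K$-theory of perfect complexes supported on $Z$. This proves the second equivalence.

It also shows that $\KH^\fin(T,Y)$ is the $K$-theory of the abelian category $\mathcal A$ of coherent sheaves whose support is finite over $T$ and lies in $T\times Y$. An object $M$ of $\mathcal A$ is killed by monic polynomials $f_i(x_i)$. If $Y_i=\Gm$, then $x_i^{-1}$ also acts integrally, and we may arrange that $f_i(0)=1$. So $M$ is a quotient of a finite sum of copies of
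$$A[x_1,\dots,x_q]/(f_1,\dots,f_q)\in\cP(T,Y).$$
As an $A$-module, $M$ is finitely presented and has finite projective dimension. It therefore has a finite resolution by objects of $\cP(T,Y)$. This subcategory of $\mathcal A$ is closed under extensions and kernels of epimorphisms, so the resolution theorem gives the first equivalence.

For the last assertion, take total cofibers and use Lemma \ref{cube}. Before $C_*$ is applied, the two maps are equivalences on regular affine schemes and on all the relevant stalks.
\end{proof}

\section*{Step 3}

In this step and the next, $E$ is any $\A^1$-invariant Nisnevich sheaf on $\cC$.

\begin{proposition}\label{step3}
The map $E_{\cF_q/\cF_q^0}\to E_{\cQ_q/\cQ_q^0}$ is an equivalence on Nisnevich stalks. Hence $\cV^qE\to\overline{\cK}{}^qE$ is a motivic equivalence.
\end{proposition}

\begin{proof}
Let $T$ be the henselization of an object of $\cC$ at a point. A closed subset $Z\subset T\times\A^q$ is defined over some Nisnevich neighborhood of that point. If it belongs to one of our four families, it does so over a smaller neighborhood \cite[8.10.5]{EGA}. Write $E_Z$ for the colimit of the cohomology with supports over these neighborhoods. The stalk of $E_\cZ$ is then $\colim_{Z\in\cZ(T)}E_Z$, and $E_{Z\sqcup Z'}\simeq E_Z\oplus E_{Z'}$.

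Let $o$ be the origin of the closed fiber of $T\times\A^q$. As $T$ is local, a closed subset misses the zero section if and only if it does not contain $o$. Let $\mathcal L$ be the directed set of closed subsets that are finite over $T$ and whose closed fiber is contained in $\{o\}$. Each member of $\mathcal L$ is disjoint from each member of $\cQ_q^0(T)$, because the intersection is finite over $T$ and has empty closed fiber.

Let $Z\in\cQ_q(T)$. Since $T$ is henselian, $Z$ is a disjoint union of finitely many local schemes finite over $T$ and one scheme with empty closed fiber \cite[18.5.11]{EGA}. Separating the piece that contains $o$, if there is one, we get
$$Z=Z'\sqcup Z'',\qquad Z'\in\mathcal L,\quad Z''\in\cQ_q^0(T).$$
Therefore $E_{\cQ_q}(T)\simeq\colim_{Z'\in\mathcal L}E_{Z'}\oplus E_{\cQ_q^0}(T)$.

If $Z$ is finite over $T$, then every connected component of $Z''$ is local. Some $x_i$ is nonzero at its closed point, and so is invertible on the whole component. Thus $Z''\in\cF_q^0(T)$, and $E_{\cF_q}(T)\simeq\colim_{Z'\in\mathcal L}E_{Z'}\oplus E_{\cF_q^0}(T)$.

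So $\colim_{Z'\in\mathcal L}E_{Z'}$ maps by an equivalence to both stalks, compatibly with the map between them.
\end{proof}

\section*{Step 4}

\begin{proposition}\label{step4}
The map $\cK^qE\to\overline{\cK}{}^qE$ is a sectionwise equivalence.
\end{proposition}

\begin{proof}
Its fiber is $C_*E_{\cQ_q^0}$. Let $h(s,x)=sx$ and $Z\in\cQ_q^0(T)$. The preimage of $Z$ is empty over $s=0$ and is isomorphic to $Z\times\Gm$ over $s\ne0$. It is therefore quasifinite over $T\times\A^1$. It also misses the zero section, so Lemma \ref{scale} applies.
\end{proof}

\begin{proof}[Proof of Theorem B(1)]
By Proposition \ref{step4} we may invert the second arrow of \eqref{zigzag}. Since $\cV^\bullet E\simeq\cW^\bullet E$, this gives a morphism of towers $\cW^\bullet E\to\cK^\bullet E$. It is a motivic equivalence by Proposition \ref{step3}.
\end{proof}

\begin{proof}[Proof of Theorem A]
Take $S=X$. We have constructed morphisms of towers
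$$\cW^\bullet\longleftarrow\cV^\bullet\longrightarrow\cV^\bullet\KH\longrightarrow\overline{\cK}{}^\bullet\KH\longleftarrow\cK^\bullet\KH\longleftarrow\cK^\bullet.$$
They are defined on all schemes, independently of $S$. All of them are motivic equivalences, by Propositions \ref{step1}--\ref{step4}. Applying $L$ gives the required equivalence, naturally in $X$.

In degree $0$ the arrows are identities, apart from two copies of the canonical map $C_*K\to C_*\KH$. Moreover $L\KH\simeq\KH$, because $\KH$ is an $\A^1$-invariant cdh sheaf \cite{Ci13}. This gives the assertion about the zeroth terms.

The presheaf $\cW^q$ takes $q$-connective values. By Lemma \ref{conn}, $L\cW^q(X)$ is $(q-d)$-connective, and hence so is $L\cK^q(X)$. An equivalence of towers induces an isomorphism of exact couples. It therefore identifies all pages, all differentials and the filtrations on the abutment. For each $n$ the group $\pi_nL\cW^q(X)$ vanishes for $q>n+d$, which gives strong convergence.
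\end{proof}

\section*{Step 5}

Let $k$ be a perfect field. We use two results on the $\infty$-category $\mathbf{Corr}^{\mathrm{fr}}$ of smooth $k$-schemes and framed correspondences. Its morphisms are spans $T'\xleftarrow{f}\Gamma\xrightarrow{g}T$ with $f$ finite syntomic, together with a trivialization of the cotangent complex of $f$ in $K$-theory.
\begin{itemize}
\item The sheaf of spectra represented by an object of $SH(k)$ extends to $\mathbf{Corr}^{\mathrm{fr}}$ \cite[Theorem 3.5.12]{EHKSY}.
\item Let $F$ be an $\A^1$-invariant presheaf of spectra on $\mathbf{Corr}^{\mathrm{fr}}$ that sends finite disjoint unions to products. Then $L_{\Nis}F$ is $\A^1$-invariant. This is \cite[Theorem 3.4.11]{EHKSY}, which builds on \cite{GP20}, applied to each space of the spectrum.
\end{itemize}

\begin{proposition}\label{step5}
Let $E$ be represented by an object of $SH(k)$. Then $L_{\Nis}\cW^qE$ and $L_{\Nis}\cK^qE$ are $\A^1$-invariant, and $\cW^qE\to\cK^qE$ is an equivalence on Nisnevich stalks.
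\end{proposition}

\begin{proof}
Let $\cZ$ be one of $\cQ_q$, $\cF_q$, $\cF_q^0$. We show that $E_\cZ$ extends to $\mathbf{Corr}^{\mathrm{fr}}$. For a span $\gamma$ as above and $Z\in\cZ(T)$, put
$$\gamma^*Z=(f\times\mathrm{id})\bigl((g\times\mathrm{id})^{-1}Z\bigr).$$
This belongs to $\cZ(T')$ because $f$ is finite, and the construction is compatible with composition.

Let $\mathcal D$ be the $\infty$-category of pairs $(T,Z)$ with $Z\in\cZ(T)$, in which a morphism $(T',Z')\to(T,Z)$ is a framed correspondence $\gamma$ with $\gamma^*Z\subset Z'$. For such a morphism, $\gamma\times\A^q$ carries the complement of $Z'$ into the complement of $Z$. Open immersions are monomorphisms in $\mathbf{Corr}^{\mathrm{fr}}$, so these complements form a subfunctor of $(T,Z)\mapsto T\times\A^q$. Hence $(T,Z)\mapsto E_Z(T\times\A^q)$ is a functor on $\mathcal D^{\mathrm{op}}$.

The projection $\mathcal D^{\mathrm{op}}\to(\mathbf{Corr}^{\mathrm{fr}})^{\mathrm{op}}$ is a cocartesian fibration with fibers $\cZ(T)$. Left Kan extension along it is computed fiber by fiber, so it yields the desired extension of $E_\cZ$.

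It follows that $C_*E_\cZ$ extends to $\mathbf{Corr}^{\mathrm{fr}}$ too. It sends finite disjoint unions to products, so $L_{\Nis}C_*E_\cZ$ is $\A^1$-invariant. The same is then true of $L_{\Nis}\cK^qE$ and of $L_{\Nis}\cW^qE\simeq L_{\Nis}\cV^qE$. These two sheaves are therefore the motivic localizations, and Theorem B(1) completes the proof.
\end{proof}

This proves Theorem B(2). It also shows that Theorem A contains the statement of \cite{Po13}, including the transition maps.

\begin{corollary}\label{field}
On regular schemes over any field, the towers $L_{\Nis}\cW^\bullet$ and $L_{\Nis}\cK^\bullet$ are equivalent, and they agree with their motivic localizations for $\tau=\Nis$.
\end{corollary}

\begin{proof}
On smooth schemes over the prime field, the maps $L_{\Nis}\cW^q\to L\cW^q$ and $L_{\Nis}\cK^q\to L\cK^q$ are equivalences by Propositions \ref{step1}, \ref{step2} and \ref{step5}, applied to $E=\KH$. These sheaves commute with filtered colimits of rings. A regular ring containing a field is a filtered colimit of smooth algebras over the prime field \cite{Pop86}. So the two maps are equivalences on all regular schemes over a field, and Theorem A applies.
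\end{proof}

\section*{Step 6}

It remains to prove Theorem B(3). Let
$$R=\CC[a,b,c]/(a^4+b^4+c^4),\qquad X=\Spec R,\qquad C=\operatorname{Proj}R,$$
and let $X^h$ be the henselization of $X$ at its vertex.

\begin{proposition}\label{step6a}
The spectrum $\cW^2\KH(X^h)$ is $2$-connective.
\end{proposition}

\begin{proof}
It suffices to show that $\KH^\fin(X^h\times\Delta^n,Y)$ is connective for every box $Y\subset\A^2$. Put $V=\Delta^n_\CC\times\A^2$. Let $Z\subset X^h\times_\CC V$ be one of the supports in question, and let $Z_0\subset V$ be its fiber over the vertex. Enlarging $Z$ without changing $Z_0$, we may assume that it contains $X^h\times Z_0$.

The blowup of $X$ at the vertex is a line bundle over $C$. Let $X'$ be its base change to $X^h$. It is regular and retracts onto the exceptional curve $C$. Let $Z'$ be the preimage of $Z$ in $X'\times V$. By cdh descent,
$$\KH_Z(X^h\times V)\simeq \KH_{Z'}(X'\times V)\times_{\KH_{C\times Z_0}(C\times V)}\KH_{Z_0}(V).$$
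The three spectra on the right are connective, since the schemes are regular. Pullback along $X'\to C$ is a section of the map from the first to the middle one. Hence the fiber product is connective.
\end{proof}

For the other tower we use a theorem of Srinivas \cite{Sr82}; see also \cite{CHWW}. It states that if a smooth projectively normal complex curve $C$ has $H^1(C,\cO(1))\ne0$, then its homogeneous coordinate ring $R$ has $K_0(R)\ne\Z$. This applies to a plane quartic, for which $\cO(1)$ is the canonical bundle.

As $R$ is normal and graded, $\operatorname{Pic}R=0$. A general choice of $r-1$ sections of a vector bundle of rank $r$ on $X$ is independent outside a finite set of smooth points, and the cokernel is the ideal of a subscheme supported on this set. So $K_0(X)$ is generated by $[\cO_X]$ and the classes of smooth closed points. Fix a smooth closed point $z$ with $[\cO_z]\ne0$ in $K_0(X)$.

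\begin{lemma}\label{spread}
There is a perfect complex $\zeta$ on $X\times\A^2$, with support quasifinite over $X$, whose restriction to the zero section is $\cO_z$.
\end{lemma}

\begin{proof}
Let $\mathfrak m$ be the ideal of $z$. A generator of $\operatorname{Ext}^1_R(\mathfrak m,R)\cong\CC$ defines an extension $0\to R\to N\to\mathfrak m\to0$ with $N$ projective of rank two (Serre's construction). So $N^\vee$ has a section $\sigma$ whose zero scheme is $z$. Choose generators $\sigma_1,\dots,\sigma_n$ of $N^\vee$.

We claim that there is a polynomial map $\phi\colon\A^2_\CC\to\A^n_\CC$ under which every affine subspace of codimension two has finite preimage. Among pairs of polynomials of degree at most $m$ in two variables, those with a common factor of degree $j$ form a set of dimension at most
$$\binom{j+2}{2}-1+2\binom{m-j+2}{2}.$$
This expression is convex in $j$. Its values at $j=1$ and $j=m$ show that the pairs with infinitely many common zeros have codimension at least $2m$. The affine subspaces of codimension two form a variety of dimension $2(n-1)$. So a general $\phi$ of degree $m\ge n$ has the required property. After a translation we may assume that $\phi(0)=0$.

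The $\sigma_i$ span each fiber of $N^\vee$. Hence the zero locus of the section $\sigma+\sum_i\phi_i\sigma_i$ on $X\times\A^2$ has finite fibers over all closed points of $X$, and so it is quasifinite over $X$. We take $\zeta$ to be the Koszul complex of this section.
\end{proof}

\begin{proposition}\label{step6b}
The group $\pi_1\cK^2\KH(X^h)$ is nonzero.
\end{proposition}

\begin{proof}
Put $U=X\setminus\{z\}$. Identify $\Delta^1$ with $\A^1$, and let $\mu\colon X\times\Delta^1\to X$ be the scaling $(v,t)\mapsto tv$ of the cone. Neither $U\times\{0\}$ nor $U\times\{1\}$ meets $\mu^{-1}(z)$. So on these two faces the support of $\mu^*\zeta$ belongs to $\cQ_2^0$. Thus $\mu^*\zeta$ defines a loop
$$\lambda\in\pi_1\overline{\cK}{}^2\KH(U)\cong\pi_1\cK^2\KH(U).$$
Let $\xi\in\KH_1(U)$ be its image under the transition maps. It is enough to show that $\xi$ has nonzero image in $\KH_1(X^h)$.

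The complex $\mu^*\cO_z$ on $X\times\Delta^1$ is a path from $0$ to $[\cO_z]$ in $C_*\KH(X)\simeq\KH(X)$. The loop $\xi$ is obtained by restricting this path to $U$, where $\cO_z$ vanishes. Therefore the boundary map of the localization sequence sends $\xi$ to
$$\pm[\cO_z]\in\pi_0\KH_z(X)=\pi_0K_z(X).$$

For the rest of the proof let $K$ be nonconnective $K$-theory, and let $\Phi$ be the fiber of $K\to\KH$. It satisfies Nisnevich excision and commutes with filtered colimits of rings \cite{TT90}. It vanishes on regular schemes. Since the vertex is the only singular point of $U$, the map $\Phi(U)\to\Phi(X^h)$ is an equivalence.

Suppose that $\xi$ vanishes on $X^h$. Then its image in $\pi_0\Phi(U)\cong\pi_0\Phi(X^h)$ is zero, so $\xi$ lifts to $K_1(U)$. The boundary of a lift is $\pm[\cO_z]$. The localization sequence in $K$-theory then gives $[\cO_z]=0$ in $K_0(X)$, contrary to the choice of $z$.
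\end{proof}

\begin{proof}[Proof of Theorem B(3)]
The first assertion follows from Propositions \ref{step6a} and \ref{step6b}. For the second, let $p=(a,b)\colon X\to\A^2_\CC$, and let $E(T)=\KH(T\times_{\A^2}X)$. This sheaf is represented by $p_*\mathit{KGL}$. The map $p$ is finite, so every support over $T\times_{\A^2}X$ lies in the preimage of a support of the same kind over $T$, namely its image. The vertex is the only point above the origin. Hence the stalks of $\cW^2E$ and $\cK^2E$ at the origin are $\cW^2\KH(X^h)$ and $\cK^2\KH(X^h)$.
\end{proof}

\begin{remark}
The original towers also have different stalks at the vertex. The spectrum $\cW^2(X^h)$ is $2$-connective by construction. The loop $\lambda$ is made of perfect complexes, and the proof of Proposition \ref{step4} applies to their $K$-theory without change. So $\pi_1\cK^2(X^h)\ne0$.
\end{remark}

\end{document}
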